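\documentclass[prx, aps, onecolumn, notitlepage]{revtex4-1}
\usepackage{amsmath, amssymb, amsthm, bbm, times}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{The exact scope of temporal Tsirelson's bound for divisible quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when divisibility enforces the temporal Tsirelson bounds, in any finite dimension, for any number of times, and for propagators that need only be positive. A two-outcome measurement respects all bounds of Bell type if and only if the difference of its two operations has the form $X\mapsto\frac12(LX+XL^\dagger)$. Every other measurement exceeds them by an unbounded factor. This contains the conjecture of Le \emph{et al.} that divisible qubit dynamics obeys the bound $2\sqrt2$. We also find the exact bounds for degeneracy-breaking and for unsharp measurements. We disprove the second conjecture of Le \emph{et al.}, that entanglement-breaking dynamics with unbiased input obeys the classical bound, and replace it by tight bounds. Finally, we show that with one idle qubit the temporal Tsirelson bound is equivalent to divisibility.
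\end{abstract}

\maketitle

Tsirelson's bound limits the correlations between separated quantum systems, whatever devices are used to measure them~\cite{Tsirelson}. Its counterpart for one system measured twice~\cite{LG,Brukner} depends on assumptions. Fritz~\cite{Fritz} and Budroni \emph{et al.}~\cite{BMKG} established it in every dimension for unitary evolution and measurements with two projectors. General instruments, on the other hand, reach the algebraic maximum~\cite{Fritz}. So do, asymptotically, projective measurements that break the degeneracy of the observable, as shown by Budroni and Emary, who also obtained numerical maxima for up to six projectors~\cite{BE}. Reference~\cite{Review} reviews these developments.

Le, Pollock, Paterek, Paternostro and Modi~\cite{Le} proposed that the dynamical property behind the temporal bound is \emph{divisibility}. They considered a qubit measured at two out of four times and made two conjectures. The first is that an entanglement-breaking channel between the observers, together with a maximally mixed input, enforces the classical bound $2$. The second is that any divisible evolution enforces $2\sqrt2$. They proved each conjecture when a particular step of the evolution is unital, and supported the general case numerically. Later work has examined unital Markovian qubit dynamics~\cite{Ghosh} and the temporal correlations of entanglement-breaking channels~\cite{Ku,Vieira}. A recent experimental report of values above the temporal bound~\cite{Chatterjee} has been questioned~\cite{Wojcik} and traced to propagators that fail to compose~\cite{Baranwal}.

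Here we show that the first conjecture is false and that the second is true. The second can in fact be deduced from Ref.~\cite{Fritz} by dilating the channels to unitaries. That argument, however, says nothing about other measurements, or about positive propagators, which have no such dilation. Our main result, Theorem~\ref{thm:main}, covers both. It assigns to every two-outcome instrument a single number, its \emph{leakage}. Divisibility implies all Tsirelson bounds of Bell type when this number vanishes, and no constant multiple of them when it does not. We then obtain exact bounds for the two standard families of instruments with nonzero leakage, and a converse in which the temporal bound implies divisibility.

\section{Scenario}

A finite-dimensional system is prepared in a state $\rho$ at the first of the times $t_1<\dots<t_N$. In each run it is measured at two of these times.

\begin{defn}
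A \emph{process} is a family of positive trace-preserving maps $\Lambda_{ji}$, $i<j$, describing the evolution from $t_i$ to $t_j$. It is \emph{divisible} if $\Lambda_{ki}=\Lambda_{kj}\Lambda_{ji}$ whenever $i<j<k$.
\end{defn}

Reference~\cite{Le} also requires complete positivity. Our upper bounds do not need it and all our examples have it, so the tight bounds below are the same under either convention. We reserve the word \emph{channel} for completely positive maps. We write $\Lambda^*$ for the adjoint of $\Lambda$, and set $\Lambda_{ii}=\mathrm{id}$ and $\rho_i=\Lambda_{i1}(\rho)$.

A measurement with results $\pm1$ is an \emph{instrument}, that is, a pair of completely positive maps $\mathcal I_\pm$ whose sum preserves the trace. We call $S=\mathcal I_+-\mathcal I_-$ its \emph{signed map} and $A=S^*(\id)$ its observable, so that $\|A\|\le1$. The mean product of the results at $t_i<t_j$ is
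\begin{equation}\label{eq:E}
E_{ij}=\tr\big[A_j\,\Lambda_{ji}\big(S_i(\rho_i)\big)\big].
\end{equation}
A measurement is \emph{sharp} if $A^2=\id$ and $\mathcal I_\pm(X)=P_\pm XP_\pm$ with $P_\pm=\frac12(\id\pm A)$. In that case~\cite{Fritz}
\begin{equation}\label{eq:jordan}
S(X)=A\circ X:=\tfrac12(AX+XA).
\end{equation}

We consider two kinds of test. In a test of \emph{Bell type}, Alice measures at one of the first $m$ times and Bob at one of the others. They evaluate $\B_\beta=\sum_{i\le m<j}\beta_{ij}E_{ij}$ for a real matrix $\beta$. Its Tsirelson bound~\cite{Tsirelson} and its algebraic bound are
\begin{equation}
T(\beta)=\max_{|x_i|,|y_j|\le1}\sum_{ij}\beta_{ij}\,x_i\cdot y_j,\qquad |\beta|_1=\sum_{ij}|\beta_{ij}|,
\end{equation}
where $x_i,y_j$ are Euclidean vectors of any dimension. In a test of \emph{Leggett-Garg type} all pairs $i<j$ occur. The Tsirelson bounds then say that $E$ belongs to the set $\mathcal G_N$ of arrays $(x_i\cdot x_j)_{i<j}$ with unit vectors $x_i$~\cite{BMKG}. The simplest of them is $K_3=E_{12}+E_{23}-E_{13}\le\frac32$.

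The setting of Ref.~\cite{Le} is the Bell test with $N=4$ and
\begin{equation}
\B=E_{13}+E_{14}+E_{23}-E_{24}.
\end{equation}
As there, we write $\Lambda_A=\Lambda_{21}$, $\Lambda_E=\Lambda_{32}$ and $\Lambda_B=\Lambda_{43}$. For a divisible process we can refer everything to the time $t_2$:
\begin{equation}\label{eq:B}
\B=\tr[X_1(B_3+B_4)]+\tr[X_2(B_3-B_4)],
\end{equation}
where $X_1=\Lambda_A(S_1(\rho))$, $X_2=S_2(\rho_2)$ and $B_j=\Lambda_{j2}^*(A_j)$. These Hermitian operators satisfy $\|X_i\|_1\le1$ and $\|B_j\|\le1$.

\section{Entanglement-breaking dynamics and the classical bound}

In this section the process is divisible, Alice's measurements are sharp, and $\Lambda_E$ is entanglement breaking. Thus $\Lambda_E(X)=\sum_k\tr(G_kX)\tau_k$ for a POVM $\{G_k\}$ and states $\tau_k$~\cite{HSR}. It follows that $B_j=\sum_kb_{jk}G_k$ with $|b_{jk}|\le1$. Since $|b_{3k}+b_{4k}|+|b_{3k}-b_{4k}|\le2$, Eq.~\eqref{eq:B} gives
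\begin{equation}\label{eq:EB}
\B\le2\sum_k\max_{i=1,2}|\tr(G_kX_i)|\le2\tr\Omega
\qquad\text{whenever }\Omega\ge\pm X_1\text{ and }\Omega\ge\pm X_2 .
\end{equation}
The second step is the usual dual bound of state discrimination~\cite{YKL}.

If $A_1$ commutes with $\rho$ and $A_2$ commutes with $\rho_2$, we may take $\Omega=\rho_2$ and obtain $\B\le2$. This includes, now in every dimension, the case proved in Ref.~\cite{Le}, where $\rho$ is maximally mixed and $\Lambda_A$ is unital. Contrary to the conjecture made there, unitality cannot be dropped.

\begin{prop}\label{prop:qubitEB}
For a qubit with $\rho=\id/2$, observables $A_i=\vec a_i\cdot\vec\sigma$ with $|\vec a_i|=1$, and entanglement-breaking $\Lambda_E$,
\begin{equation}
\max\B=\sqrt{\frac{71+17\sqrt{17}}{32}}\approx2.0998 .
\end{equation}
\end{prop}

\begin{proof}
Every entanglement-breaking qubit channel is a mixture of channels that measure in an orthonormal basis and then prepare a state (Theorem 5D of Ref.~\cite{HSR}, also used in Ref.~\cite{Le}). As $\B$ is linear in $\Lambda_E$, we may take $G_\pm=\frac12(\id\pm\vec c\cdot\vec\sigma)$ with $|\vec c|=1$. Let $\Lambda_A$ send the Bloch vectors $\pm\vec a_1$ to $\vec r_\pm=\vec w\pm\vec u$. Then $\rho_2$ has Bloch vector $\vec w$, and
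\[
\tr(G_\pm X_1)=\pm\tfrac12\,\vec c\cdot\vec u,\qquad \tr(G_\pm X_2)=\tfrac12\,\vec a_2\cdot(\vec w\pm\vec c).
\]
If the same $i$ attains both maxima in Eq.~\eqref{eq:EB}, then $\B\le2\|X_i\|_1\le2$. Otherwise, after reversing $\vec c$, $\vec u$ or $\vec a_2$ as needed,
\begin{align}
\B&\le\vec c\cdot\vec u+\vec a_2\cdot\vec w+\vec a_2\cdot\vec c\label{eq:three}\\
&=\tfrac12\vec r_+\cdot(\vec a_2+\vec c)+\tfrac12\vec r_-\cdot(\vec a_2-\vec c)+\vec a_2\cdot\vec c
\;\le\;\sqrt{1+s}+\sqrt{1-s^2},\nonumber
\end{align}
where $s$ is the sine of the angle between $\vec a_2$ and $\vec c$. The last expression is concave in $s$ and stationary when $4s^2=1-s$, that is, at $s=(\sqrt{17}-1)/8$. Its square there is $(1+s)(1+2s)^2=(71+17\sqrt{17})/32$.

For equality, choose $\vec a_2$ and $\vec c$ at the acute angle with this sine. Let $\Lambda_A$ measure along $\vec a_1$ and prepare the pure states with $\vec r_\pm$ parallel to $\vec a_2\pm\vec c$. Let $\Lambda_E$ dephase along $\vec c$, put $\vec a_3=\vec c$, and let $\Lambda_B$ always prepare $-\vec a_4$. Then $E_{13}=\vec c\cdot\vec u$, $E_{14}=0$, $E_{23}=\vec a_2\cdot\vec c$ and $E_{24}=-\vec a_2\cdot\vec w$, so both inequalities are saturated.
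\end{proof}

Ordinary relaxation already gives a violation. Let $\Lambda_A$ be amplitude damping of strength $0<\eta<1$, and let $\vec c$ make an angle $\theta$ with the Bloch vector of the ground state. Keep the rest of the construction and optimise $\vec a_1,\vec a_2$ in Eq.~\eqref{eq:three}. The result is
\[
\B=\sqrt{(1-\eta)^2+\eta(1-\eta)\sin^2\theta}+\sqrt{1+\eta^2+2\eta\cos\theta}
=2+\frac{\eta^2\theta^2}{2(1+\eta)}+O(\theta^4).
\]

When the dimension is unrestricted, the problem can be solved for every input bias. We define the \emph{bias} of $\rho$ through its extreme eigenvalues as $v=(\lambda_{\max}-\lambda_{\min})/(\lambda_{\max}+\lambda_{\min})$. For a qubit this is the length of the Bloch vector.

\begin{thm}\label{thm:EB}
In any dimension, if $\Lambda_E$ is entanglement breaking and $\rho$ has bias $v$, then
\begin{equation}
\B\le\tfrac12\sqrt{25+6v^2+v^4}.
\end{equation}
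For each $v\in[0,1]$, equality is attained in dimension four.
\end{thm}

\begin{proof}
By continuity we may assume $\rho>0$. Let $\bar\rho=\frac12(\rho+A_1\rho A_1)$ and $R=\bar\rho^{1/2}$, which commute with $A_1$. Define $C$ by $\rho=R(\id+C)R$. Then $C$ anticommutes with $A_1$, so that
\[
A_1\rho A_1=R(\id-C)R,\qquad A_1\circ\rho=RA_1R .
\]
From $\lambda_{\min}\rho\le\lambda_{\max}A_1\rho A_1$ we get $C\le v\id$. Write $C=\sum_cc\,\Pi_c$ for the spectral decomposition. Conjugation by $A_1$ exchanges $\Pi_c$ and $\Pi_{-c}$. Hence $|c|\le v$, and the probabilities $\mu_c=\tr(\bar\rho\,\Pi_c)$ satisfy $\mu_c=\mu_{-c}$.

We now construct an operator $\Omega$ for Eq.~\eqref{eq:EB}. Put
\[
y_c=\sqrt{\frac{4+(1+c)^2}{4+(1-c)^2}},\qquad N_c=\Lambda_A(R\,\Pi_cR)\ge0,\qquad
\Omega=\sum_c\Big[y_cN_c+\frac{(1+c)^2}{4y_c}A_2N_cA_2\Big].
\]
Because $y_cy_{-c}=1$, the operator $Y=\sum_cy_c\Pi_c$ obeys $Y^{-1/2}A_1Y^{-1/2}=A_1$, and therefore $Y\ge\pm A_1$. This gives $\Omega\ge\Lambda_A(RYR)\ge\pm X_1$. Next, $\rho_2=\sum_c(1+c)N_c$ and $X_2=A_2\circ\rho_2$, so
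\[
\Omega\pm X_2=\sum_cy_c\Big(\id\pm\frac{1+c}{2y_c}A_2\Big)N_c\Big(\id\pm\frac{1+c}{2y_c}A_2\Big)\ge0 .
\]
Finally $\tr N_c=\mu_c$. Replacing $c$ by $-c$ in the second term of $\tr\Omega$ yields
\[
\tr\Omega=\sum_c\mu_c\,y_c\,\frac{4+(1-c)^2}{4}=\frac14\sum_c\mu_c\sqrt{25+6c^2+c^4}.
\]
The bound follows from $|c|\le v$. Appendix~\ref{app:EB} gives a process that attains it.
\end{proof}

The bound rises from $5/2$ for a maximally mixed input to $2\sqrt2$ at $v=1$. In particular, Tsirelson's value can be reached through an entanglement-breaking channel only if the input state is singular.

\section{Temporal Tsirelson's bounds for divisible processes}

We now allow arbitrary divisible processes. For Hermitian $H,H'$ and a state $\sigma$, let $\langle H,H'\rangle_\sigma=\tr[\sigma(H\circ H')]$, with seminorm $\|H\|_\sigma\le\|H\|$. Kadison's inequality states that $\Phi(H)^2\le\Phi(H^2)$ for every unital positive map $\Phi$~\cite{Kadison}. Taking $\Phi=\Lambda^*$ gives
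\begin{equation}\label{eq:contract}
\|\Lambda^*(H)\|_\sigma\le\|H\|_{\Lambda(\sigma)} .
\end{equation}
This contraction is familiar from the monotonicity of quantum Fisher information~\cite{Petz}, and the inner product is the one used in Refs.~\cite{Tsirelson,Fritz}. Equation~\eqref{eq:contract} is all we need from the dynamics. From the measurement we need the following quantity.

\begin{defn}
The \emph{leakage} of an instrument with signed map $S$ is
\begin{equation}
\gamma=\sup_\psi\big\|Q_\psi\,(S\otimes\mathrm{id})(\proj\psi)\,Q_\psi\big\|_1,\qquad Q_\psi=\id-\proj\psi,
\end{equation}
where $\psi$ runs over pure states of the measured system and a finite-dimensional ancilla.
\end{defn}

Someone who finds the system orthogonal to $\psi$ knows for certain that it has been measured. The leakage quantifies how much this event can also reveal about the result.

Fix an instrument $\mathcal I$, and suppose that at each of her times Alice's measurement is $\mathcal I$, applied to a fixed subsystem. Let $\B_{\mathcal I}(\beta)$ be the supremum of $\B_\beta$ over the size of the remaining system, the input state, the divisible process and Bob's measurements.

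\begin{thm}\label{thm:main}
For every instrument $\mathcal I$ with leakage $\gamma$, and every $\beta$,
\begin{equation}\label{eq:main}
\gamma\,|\beta|_1\le\B_{\mathcal I}(\beta)\le(1+\gamma)\,T(\beta)+\gamma\,|\beta|_1 .
\end{equation}
The upper bound also holds if Alice uses different instruments, each of leakage at most $\gamma$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $\B_{\mathcal I}(\beta)\le T(\beta)$ for all $\beta$;
\item[(b)] $\B_{\mathcal I}(\beta)/T(\beta)$ is bounded over all $\beta\ne0$, of all sizes;
\item[(c)] $\gamma=0$;
\item[(d)] $S(X)=\frac12(LX+XL^\dagger)$ for some operator $L$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Upper bound.} For $i\le m$, let $\psi$ purify $\rho_i$, and put $Z=(S_i\otimes\mathrm{id})(\proj\psi)$ and $Q=Q_\psi$. With $\xi=2Z\psi-\langle\psi|Z|\psi\rangle\psi$ we have
\begin{equation}\label{eq:split}
Z=\tfrac12\big(|\xi\rangle\langle\psi|+|\psi\rangle\langle\xi|\big)+QZQ .
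\end{equation}
Since $\langle\psi|\xi\rangle$ is real, the first term has eigenvalues $\frac12(\langle\psi|\xi\rangle\pm\|\xi\|)$, apart from zeros. Its trace norm is thus $\|\xi\|$, and so $\|\xi\|\le\|Z\|_1+\|QZQ\|_1\le1+\gamma$. For Hermitian $H$ on the system, set $\ell_i(H)=\mathrm{Re}\langle\xi|H\otimes\id|\psi\rangle$. Then
\[
|\ell_i(H)|\le(1+\gamma)\|H\|_{\rho_i},\qquad\big|\tr[H\,S_i(\rho_i)]-\ell_i(H)\big|\le\gamma\|H\| .
\]
Consider the Euclidean space of Hermitian operators with inner product $\langle\cdot,\cdot\rangle_{\rho_m}$, modulo null vectors. By Eq.~\eqref{eq:contract}, the functional $H\mapsto\ell_i(\Lambda_{mi}^*(H))$ is well defined on this space and is represented by a vector $x_i$ of length at most $1+\gamma$. The vectors $y_j=\Lambda_{jm}^*(A_j)$ have length at most one. Divisibility gives $\Lambda_{ji}^*(A_j)=\Lambda_{mi}^*(y_j)$, whence $|E_{ij}-x_i\cdot y_j|\le\gamma$. Summing against $\beta_{ij}$ proves the upper bound.

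\emph{Lower bound.} Take any pure state $\psi$ of the measured subsystem and an ancilla, which together we call the probe. Define $Z$ and $Q$ as above. Let $W_\pm$ project onto the strictly positive and strictly negative eigenspaces of $QZQ$, and put $W_0=\id-W_+-W_-$. Note that $W_0\psi=\psi$. Choose signs $s_{ij}=\pm1$ with $s_{ij}\beta_{ij}=|\beta_{ij}|$.

The system consists of the probe, initially in $\psi$, and a classical register. The register holds one sign for each of Bob's times and is initially uniformly random. For $i\le m$, the channel $\Lambda_{i+1,i}$ measures $\{W_+,W_-,W_0\}$ on the probe. On outcome $\pm$ it overwrites the register with the string $(\pm s_{ij})_j$, and on outcome $0$ it keeps the register's value. It then resets the probe to $\psi$. The later steps are identity channels, and all other $\Lambda_{ji}$ are defined by composition. At $t_j$ Bob reads the sign labelled $j$.

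Suppose Alice measures at $t_i$. At every step other than the one following $t_i$, the outcome is $0$ with certainty. If it is also $0$ at that step, Bob's result is unbiased and independent of Alice's. Therefore
\[
E_{ij}=s_{ij}\tr[Z(W_+-W_-)]=s_{ij}\|QZQ\|_1 .
\]
Taking the supremum over $\psi$ proves the lower bound.

\emph{Equivalences.} Clearly (a) implies (b), and (c) implies (a) by Eq.~\eqref{eq:main}. For a Hadamard matrix $\beta$ of order $m=2^r$ we have $|\beta|_1=m^2$ and $T(\beta)\le m\|\beta\|=m^{3/2}$. The ratio in (b) is then at least $\gamma\sqrt m$, so (b) implies (c). Condition (d) implies (c) because $Q_\psi\psi=0$. Conversely, assume (c) and take $\psi$ maximally entangled with a copy of the measured subsystem. In Eq.~\eqref{eq:split} the last term vanishes, and $\xi=(L\otimes\id)\psi$ for some $L$. The two sides of (d) then have the same Choi matrix.
\end{proof}

By Eq.~\eqref{eq:jordan}, sharp measurements satisfy (d). Hence $\B\le2\sqrt2$ for arbitrary $\Lambda_A$, $\Lambda_E$ and $\Lambda_B$, which proves the second conjecture of Ref.~\cite{Le}. Equation~\eqref{eq:main} also gives the leakage an operational meaning: along the Hadamard tests, $\B_{\mathcal I}(\beta)/|\beta|_1$ converges to $\gamma$.

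In tests of Leggett-Garg type the same measurement comes first in some runs and second in others. The criterion then changes in one respect: $L$ must be Hermitian.

\begin{thm}\label{thm:LG}
If the process is divisible and $S_i(X)=A_i\circ X$ for every $i$, then $E\in\mathcal G_N$. Conversely, any instrument whose signed map is not of this form gives $E\notin\mathcal G_3$ for some input state, when placed between two suitable sharp measurements with trivial dynamics.
\end{thm}

\begin{proof}
For real numbers $c_1,\dots,c_N$, put $Y_i=\sum_{j\ge i}c_j\Lambda_{ji}^*(A_j)$. Divisibility gives $Y_i=c_iA_i+\Lambda_{i+1,i}^*(Y_{i+1})$, and Eq.~\eqref{eq:E} reads $E_{ij}=\langle A_i,\Lambda_{ji}^*(A_j)\rangle_{\rho_i}$. Expanding the square and using Eq.~\eqref{eq:contract},
\[
\|Y_i\|_{\rho_i}^2\le c_i^2+2\sum_{j>i}c_ic_jE_{ij}+\|Y_{i+1}\|_{\rho_{i+1}}^2,
\]
where the last term is absent for $i=N$. Summing over $i$ gives $\sum_ic_i^2+2\sum_{i<j}c_ic_jE_{ij}\ge\|Y_1\|_\rho^2\ge0$. The symmetric matrix with entries $E_{ij}$ and unit diagonal is thus positive semidefinite, so it is a Gram matrix of unit vectors.

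For the converse, use the given instrument at $t_2$, and measure the same sharp observable $H$ at $t_1$ and $t_3$. Then $E_{13}=1$, $E_{12}=\tr[H(A\circ\rho)]$ and $E_{23}=\tr[H\,S(\rho)]$. If $E\in\mathcal G_3$, then $x_1=x_3$ and hence $E_{12}=E_{23}$. Sharp observables span all operators, so this holds for all $H$ and $\rho$ only if $S(X)=A\circ X$.
\end{proof}

The two criteria do differ. An instrument that rotates a qubit by a random angle $\pm\pi/2$ about the $z$ axis and reports the sign has $L=\pm i\sigma_z$ and $A=0$. It respects all bounds of Bell type, but not all those of Leggett-Garg type.

\section{Degeneracy-breaking and unsharp measurements}

Call a projective measurement \emph{$n$-resolved} if each result $\pm1$ is assigned to at most $n$ of its projectors, so that $\mathcal I_\pm(X)=\sum_{k=1}^nP_{\pm k}XP_{\pm k}$. These are the measurements studied in Ref.~\cite{BE}. They leak as soon as two nonzero projectors share a result. Indeed, take unit vectors $e_0,e_1$ in their ranges and put $\psi,\phi=(e_0\pm e_1)/\sqrt2$; then $|\langle\phi|S(\proj\psi)|\phi\rangle|=\frac12$. Their correlations can be described completely. Let $\mathcal C_N$ be the cube of all arrays with $|E_{ij}|\le1$.

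\begin{thm}\label{thm:resolved}
The set of arrays $E$ produced by divisible processes and $n$-resolved measurements, in unrestricted finite dimension, is exactly
\begin{equation}\label{eq:resolved}
\tfrac1n\,\mathcal G_N+\big(1-\tfrac1n\big)\,\mathcal C_N .
\end{equation}
In particular, $\max\B=4-(4-2\sqrt2)/n$ and $\max K_3=3-3/(2n)$.
\end{thm}

\begin{proof}
Let $P_\pm=\sum_kP_{\pm k}$. For any state $\sigma$, the pinching inequality~\cite{Hayashi} says that the operators $\Delta_\pm=\sum_kP_{\pm k}\sigma P_{\pm k}-\frac1nP_\pm\sigma P_\pm$ are positive. Their traces add up to $1-\frac1n$, and $S(\sigma)=\frac1nA\circ\sigma+\Delta_+-\Delta_-$. Inserting this in Eq.~\eqref{eq:E} and applying Theorem~\ref{thm:LG} shows that $E$ lies in the set~\eqref{eq:resolved}.

Direct sums show that the attainable set is convex. It therefore suffices to realise $E_{ij}=\frac1nx_i\cdot x_j+(1-\frac1n)s_{ij}$ for unit vectors $x_i$ and signs $s_{ij}$. As in Tsirelson's construction~\cite{Tsirelson}, choose Hermitian matrices $\Gamma_i$ with $\Gamma_i\circ\Gamma_j=(x_i\cdot x_j)\id$, acting on a system in the maximally mixed state. Add $N$ registers of dimension $n$, each in the state $|0\rangle$, and let the dynamics be trivial.

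Define $A_j$ as a controlled observable. It equals $\Gamma_j$ if registers $1,\dots,j-1$ are all in $|0\rangle$. It equals $s_{ij}\Gamma_i$ if register $i$ is the first of them orthogonal to $|0\rangle$. Then $A_j^2=\id$, and $A_j$ does not act on register $j$. At $t_j$ we measure $A_j$ jointly with the Fourier basis of register $j$, which is an $n$-resolved measurement.

A first measurement at $t_i$ acts as a sharp measurement of $\Gamma_i$ and leaves register $i$ maximally mixed. The second measurement, at $t_j$, is then one of $\Gamma_j$ with probability $\frac1n$ and one of $s_{ij}\Gamma_i$ otherwise. This gives the required $E_{ij}$.
\end{proof}

For $n=2,3,4,5$ the maxima of $K_3$ are $2.25$, $2.5$, $2.625$ and $2.7$. Budroni and Emary tabulated the subclass in which only one of the two results is resolved, and found $2.2115$, $2.4546$, $2.5793$ and $2.6560$ by semidefinite programming~\cite{BE}. Allowing both results to be resolved gives a closed solution for every $n$ and for every inequality built from two-time correlators.

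The second family consists of the \emph{square-root} (unsharp L\"uders) instruments. Here $\mathcal I_\pm(X)=M_\pm XM_\pm$ with $M_\pm=\sqrt{(\id\pm A)/2}$, for any Hermitian $A$ with $\|A\|\le1$. Their qubit versions have been used in Leggett-Garg tests; see, e.g., Ref.~\cite{KP}. Let $e_0,e_1$ be orthonormal eigenvectors of $A$ with eigenvalues $\cos2\theta_0,\cos2\theta_1$, where $\theta_k\in[0,\pi/2]$. With $\psi,\phi$ as above,
\[
\langle\phi|S(\proj\psi)|\phi\rangle=-\tfrac12\cos(\theta_0+\theta_1)\,[1-\cos(\theta_0-\theta_1)] .
\]
This vanishes only if the two eigenvalues are equal or opposite. Conversely, if $A^2\propto\id$ then $M_++M_-\propto\id$ and $S(X)=A\circ X$. So $\gamma=0$ exactly when $A^2\propto\id$. The same spectral condition defines the light-touch observables of Ref.~\cite{FP}, where it arises from a different question. In all other cases the instrument leaks, but $\B$ still stays well below $4$.

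\begin{thm}\label{thm:unsharp}
Let the process be divisible and let Alice use square-root instruments. For a qubit,
\begin{equation}\label{eq:unsharp2}
\max\B=\frac{3+6\sqrt2}{4}\approx2.871 .
\end{equation}
Over all finite dimensions,
\begin{equation}\label{eq:unsharp}
\max\B=\max_{0\le x\le\pi/2}\cos x\,\Big[2\sqrt2+(4-2\sqrt2)\sin x\,(\sin x+\cos x)\Big]\approx3.160,
\end{equation}
and this value is attained in dimension four.
\end{thm}

The proof is given in Appendices~\ref{app:qubit} and~\ref{app:general}. By Eq.~\eqref{eq:unsharp2}, even a single qubit with divisible dynamics can exceed $2\sqrt2$ under square-root measurements.

\section{Indivisible processes}

We return to sharp measurements and drop the composition law, keeping Eq.~\eqref{eq:E}. As in the example of Ref.~\cite{Le}, this describes an evolution that responds to the time of the first measurement. A fixed interaction with an environment cannot take sharp measurements past the bounds, however strong its memory, because Theorem~\ref{thm:LG} applies to system and environment together. For $i<j<k$ we quantify the failure of divisibility by
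\begin{equation}
\delta_{ijk}=\max_\sigma\tfrac12\big\|\Lambda_{ki}(\sigma)-\Lambda_{kj}\Lambda_{ji}(\sigma)\big\|_1,
\end{equation}
where $\sigma$ runs over states.

\begin{prop}\label{prop:delta}
Let $\delta_{123},\delta_{124}\le\delta\le\frac12$. Then
\begin{equation}
\B\le\begin{cases}2\sqrt2+4\delta,&\delta\le(2-\sqrt2)/4,\\[2pt]2+4\sqrt{\delta(1-\delta)},&\delta\ge(2-\sqrt2)/4,\end{cases}
\end{equation}
and for every $\delta$ a qubit process attains the bound.
\end{prop}

\begin{proof}
Put $B_j=\Lambda_{j2}^*(A_j)$ and $c=\frac12\|B_3+B_4\|_{\rho_2}$. The Cauchy-Schwarz inequality and the parallelogram law give $E_{23}-E_{24}\le\|B_3-B_4\|_{\rho_2}\le2\sqrt{1-c^2}$. Replacing $\Lambda_{j1}$ by $\Lambda_{j2}\Lambda_{21}$ changes $E_{1j}$ by at most $2\delta$. By Eq.~\eqref{eq:contract}, therefore, $E_{13}+E_{14}\le\min\{2,\,2c+4\delta\}$. The sum of the two bounds is largest at $c=\min\{1/\sqrt2,\,1-2\delta\}$, which gives the claim.

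For equality take this $c$, with $\rho=\proj0$, $A_1=\sigma_z$, $A_2=\sigma_x$ and $A_{3,4}=c\,\sigma_z\pm\sqrt{1-c^2}\,\sigma_x$. Let $\Lambda_{21}$ always prepare $|0\rangle$. For $j=3,4$, let $\Lambda_{j2}$ dephase in the eigenbasis of $A_j$, so that $\Lambda_{j2}\Lambda_{21}$ always prepares $\frac12(\id+cA_j)$. Let $\Lambda_{j1}$ always prepare $\frac12[\id+(c+2\delta)A_j]$. Then $\delta_{12j}=\delta$, $E_{1j}=c+2\delta$ and $E_{23}=-E_{24}=\sqrt{1-c^2}$.
\end{proof}

Le \emph{et al.} observed that a sufficiently noisy indivisible process does not even exceed the classical bound. This obstruction disappears if the observers also hold one qubit that does not evolve.

\begin{thm}\label{thm:converse}
A process consisting of channels is divisible if and only if, extended by one idle qubit, it satisfies $E_{ij}+E_{jk}-E_{ik}\le\frac32$ for all $i<j<k$, all states prepared at $t_i$ and all sharp measurements. For each triple one can attain
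\begin{equation}
E_{ij}+E_{jk}-E_{ik}\ge\tfrac12+\sqrt{1+3\delta_{ijk}^2}.
\end{equation}
\end{thm}

\begin{proof}
If the process is divisible, so is its extension, and Theorem~\ref{thm:LG} applies. It remains to prove the displayed inequality. Choose $\sigma$ attaining $\delta_{ijk}$. Choose a projective measurement $\{P_r\}$ for which $p_r=\tr[P_r\Lambda_{ki}(\sigma)]$ and $q_r=\tr[P_r\Lambda_{kj}\Lambda_{ji}(\sigma)]$ satisfy $\frac12\sum_r|p_r-q_r|=\delta_{ijk}$.

Prepare $\sigma\otimes\id/2$. Take $A_i=\id\otimes\vec a\cdot\vec\sigma$ and $A_j=\id\otimes\vec a'\cdot\vec\sigma$, with unit vectors such that $E_{ij}=\vec a\cdot\vec a'=\frac12$. Take $A_k=\sum_rP_r\otimes\vec b_r\cdot\vec\sigma$, where $\vec b_r$ is a unit vector along $q_r\vec a'-p_r\vec a$. Then
\[
E_{jk}-E_{ik}=\sum_r|q_r\vec a'-p_r\vec a|=\sum_r\sqrt{\Big(\frac{p_r+q_r}2\Big)^2+3\Big(\frac{p_r-q_r}2\Big)^2}\ge\sqrt{1+3\delta_{ijk}^2},
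\]
by the triangle inequality in the plane.
\end{proof}

\begin{table}[b]
\centering
\begin{tabular}{l|l||c|c}
Dynamics & Alice's measurements & Qubit & Any dimension\\ \hline\hline
Entanglement-breaking $\Lambda_E$, $v=0$ & sharp & $\approx2.0998$ & $5/2$\\
Entanglement-breaking $\Lambda_E$, $0<v<1$ & sharp & open & $\frac12\sqrt{25+6v^2+v^4}$\\ \hline
Divisible & zero leakage & $2\sqrt2$ & $2\sqrt2$\\
Divisible & square-root & $(3+6\sqrt2)/4$ & $\approx3.160$\\
Divisible & $n$-resolved & --- & $4-(4-2\sqrt2)/n$\\ \hline
Indivisible, $\delta\le(2-\sqrt2)/4$ & sharp & $2\sqrt2+4\delta$ & $2\sqrt2+4\delta$
\end{tabular}
\caption{Exact maxima of $\B$. The first qubit entry refers to observables $\vec a\cdot\vec\sigma$, as in Ref.~\cite{Le}, where its value was conjectured to be $2$.}
\label{tab}
\end{table}

\section{Conclusions}

The proposal that divisibility underlies the temporal Tsirelson bound is correct for a precisely delimited class of measurements. The measurement must not write information about its result into the part of the state space that certifies that it took place. If it does, however weakly, a divisible process can collect this information and exceed the bounds by an arbitrarily large factor. For sharp measurements the connection runs both ways, since one idle qubit turns every failure of divisibility into a violation. Breaking entanglement, by contrast, does not enforce the classical bound even for an unbiased input, because the dynamics can create the bias between Alice's two times. Table~\ref{tab} collects the exact values.

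Our constructions for Theorems~\ref{thm:main} and~\ref{thm:resolved} use systems that grow with the number of times, and we have not determined the corresponding bounds in a fixed dimension. The qubit version of Theorem~\ref{thm:EB} for $0<v<1$ also remains open.

\appendix

\section{A process attaining the bound of Theorem~\ref{thm:EB}}\label{app:EB}

Let $r_{0,1}=(1\pm v)/2$. On two qubits take $\rho=\mathrm{diag}(r_0,r_1)\otimes\id/2$, which has bias $v$, and $A_1=\sigma_x\otimes\id$. The channel $\Lambda_A$ discards the second qubit and applies the isometry $|k\rangle\mapsto|k\rangle|\chi_k\rangle$, where $|\chi_k\rangle=\cos\theta_k|0\rangle+\sin\theta_k|1\rangle$. Let $A_2=\sum_k\proj k\otimes U_k$, where $U_k$ is the real reflection that exchanges $|\chi_k\rangle$ and $|1\rangle$. Bob's observables
\[
A_{3,4}=\sigma_x\otimes\proj0\pm\id\otimes\proj1
\]
commute. Let $\Lambda_E$ dephase completely in a common eigenbasis, and let $\Lambda_B$ be the identity. Then $B_j=A_j$, and Eq.~\eqref{eq:B} gives
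\[
\tfrac12\B=\cos\theta_0\cos\theta_1+r_0\sin\theta_0+r_1\sin\theta_1 .
\]
Put $\nu=\sqrt{(1+r_0^2)(1+r_1^2)}$, and choose $\theta_k\in[0,\pi/2]$ with
\[
\sin\theta_k=\frac{r_k\,\nu}{1+r_k^2},\qquad\cos^2\theta_k=\frac{1-r_0^2r_1^2}{1+r_k^2}.
\]
Then
\[
\tfrac12\B=\frac{1-r_0^2r_1^2+r_0^2(1+r_1^2)+r_1^2(1+r_0^2)}{\nu}=\nu=\tfrac14\sqrt{25+6v^2+v^4}.
\]

\section{Square-root instruments on a qubit (part of Theorem~\ref{thm:unsharp})}\label{app:qubit}

We first show that for every qubit state $\sigma$, every $0\le F\le\id$ and every square-root instrument,
\begin{equation}\label{eq:g}
\tr[F\,S(\sigma)]\le g(p),\qquad p=\tr(F\sigma),\qquad g(p)=\sqrt p+\tfrac18(1-\sqrt p)^2 .
\end{equation}
The function $g(p)=(1+6\sqrt p+p)/8$ is concave, so it suffices to treat extreme $\sigma$ and $F$. The cases $F=0$ and $F=\id$ are immediate. This leaves $\sigma=\proj\psi$ and $F=\proj\phi$.

In the eigenbasis of $A$ we have $M_+=\mathrm{diag}(\cos\theta_0,\cos\theta_1)$ and $M_-=\mathrm{diag}(\sin\theta_0,\sin\theta_1)$, with $\theta_k\in[0,\pi/2]$. Put $z_k=\bar\phi_k\psi_k$, $a=|z_0|$ and $b=|z_1|$, so that $a+b\le1$. Then $p=|z_0+z_1|^2$ and
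\[
\tr[F\,S(\sigma)]=|z_0\cos\theta_0+z_1\cos\theta_1|^2-|z_0\sin\theta_0+z_1\sin\theta_1|^2 .
\]
Both quantities are affine in the cosine of the relative phase of $z_0$ and $z_1$. By concavity of $g$, only the phases $0$ and $\pi$ need checking.

For phase $0$, the left side of Eq.~\eqref{eq:g} is at most $(a+b)^2=p\le g(p)$. For phase $\pi$ it equals $x^2-y^2$, where $x=a\cos\theta_0-b\cos\theta_1$ and $y=a\sin\theta_0-b\sin\theta_1$. Exchanging the two indices if necessary, assume $x\ge0$. Then
\[
a^2=(x+b\cos\theta_1)^2+(y+b\sin\theta_1)^2\ge x^2+y^2+b^2-2b|y|,
\]
and so
\[
x^2-y^2\le a^2-b^2+2b|y|-2y^2\le a^2-\tfrac12b^2 .
\]
If $a\ge b$, then $\sqrt p=a-b$, so $a^2-b^2\le\sqrt p$ and $b\le(1-\sqrt p)/2$, which give Eq.~\eqref{eq:g}. If $a<b$, then $a^2-\frac12b^2\le\frac12a^2\le\frac18\le g(p)$.

We now bound $\B$. Equation~\eqref{eq:B} is linear in $B_3$ and $B_4$, so we may replace each by an extreme Hermitian contraction, that is, by $\pm\id$ or by $\vec b\cdot\vec\sigma$ with $|\vec b|=1$. If both are of the same type, then $\B\le\|B_3+B_4\|+\|B_3-B_4\|\le2\sqrt2$. Otherwise $\frac12(B_3+B_4)$ and $\frac12(B_3-B_4)$ are, up to signs, complementary projectors $P$ and $\id-P$. The signs can be absorbed by relabelling Alice's results. Let $p=\tr(P\rho_2)$, and apply Eq.~\eqref{eq:g} with $F=\Lambda_A^*(P)$ at $t_1$ and $F=\id-P$ at $t_2$. This gives
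\[
\B\le2g(p)+2g(1-p)\le4g(\tfrac12)=\tfrac14(3+6\sqrt2).
\]

For equality take $\rho=\proj+$, let $\Lambda_A$ and $\Lambda_E$ be identities, let $\Lambda_B$ always prepare $|0\rangle$, and put $A_3=A_4=\sigma_z$. Then $\B=2\langle0|X_1|0\rangle-2\langle1|X_2|1\rangle$. For $\psi=|+\rangle$ and $\phi=|0\rangle$, choose the eigenbasis of $A_1$ so that these vectors have coordinates $(\cos\frac\pi8,\pm\sin\frac\pi8)$. Thus $a=\cos^2\frac\pi8$ and $b=\sin^2\frac\pi8$. With $\theta_1=\pi/2$ and $\sin\theta_0=b/(2a)$ we get $\langle0|X_1|0\rangle=a^2-\frac12b^2=g(\frac12)$. The same construction with $\phi=|1\rangle$ and the results relabelled gives $-\langle1|X_2|1\rangle=g(\frac12)$.

\section{Square-root instruments in any dimension (part of Theorem~\ref{thm:unsharp})}\label{app:general}

Put $H_1=\frac12\Lambda_A^*(B_3+B_4)$ and $H_2=\frac12(B_3-B_4)$. Both have norm at most one. Equation~\eqref{eq:contract} and the parallelogram law give $\|H_1\|_{\rho_1}^2+\|H_2\|_{\rho_2}^2\le1$. We merge Alice's two times by a direct sum. Let $H=H_1\oplus H_2$, let $M_\pm$ be the square-root operators of $A_1\oplus A_2$, and let $\psi$ purify $\frac12(\rho_1\oplus\rho_2)$. Then $\|H\|\le1$ and $\|H\psi\|\le1/\sqrt2$.

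Define $C=(M_++M_-)/\sqrt2$ and $D=(M_+-M_-)/\sqrt2$. They satisfy $C^2+D^2=\id$ and $\id/\sqrt2\le C\le\id$. Equation~\eqref{eq:B} becomes
\begin{equation}\label{eq:CD}
\B=4\langle\psi|M_+HM_+-M_-HM_-|\psi\rangle=8\,\mathrm{Re}\langle C\psi|H|D\psi\rangle\le8\,\|HC\psi\|\,\|D\psi\| .
\end{equation}
Write $C\psi=\mu\psi+\tau\phi$, where $\phi$ is a unit vector orthogonal to $\psi$ and $\tau\ge0$. Since $\mu\ge1/\sqrt2$ and $\mu^2+\tau^2\le1$, we have $\mu\ge\tau$. The decomposition $C\psi=(\mu-\tau)\psi+\tau(\psi+\phi)$ then gives
\begin{equation}\label{eq:HC}
\|HC\psi\|\le\frac{\mu-\tau}{\sqrt2}+\sqrt2\,\tau=\frac{\mu+\tau}{\sqrt2}.
\end{equation}
Define $x\in[0,\pi/2]$ by $\|D\psi\|=\cos x/\sqrt2$, so that $\mu^2+\tau^2=1-\frac12\cos^2x$. Let $\kappa=1-1/\sqrt2$. Taking the expectation of $(\id-C)(C-\id/\sqrt2)\ge0$ in $\psi$ yields
\[
\mu\ge\mu_0:=1-\kappa\cos^2x\ge1/\sqrt2 .
\]
At fixed $\mu^2+\tau^2$, the sum $\mu+\tau$ decreases with $\mu$ in this range. It is therefore largest at $\mu=\mu_0$. Using $\kappa^2=2\kappa-\frac12$, the corresponding value of $\tau$ is $\tau_0=\kappa\sin x\cos x$. Equations~\eqref{eq:CD} and~\eqref{eq:HC} now give
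\[
\B\le4(\mu_0+\tau_0)\cos x=4\cos x\Big[\tfrac1{\sqrt2}+\kappa\sin x\,(\sin x+\cos x)\Big],
\]
which is the function maximised in Eq.~\eqref{eq:unsharp}.

Every value of this function is attained. Take $\mathbb C^4$ with orthonormal basis $e_1,f_1,e_2,f_2$ and trivial dynamics. Let $H_i=|e_i\rangle\langle f_i|+|f_i\rangle\langle e_i|$, and let Bob measure the sharp observables $A_{3,4}=H_1\pm H_2$. Prepare $\psi=(e_1+e_2)/\sqrt2$, and put $\phi_1=-\phi_2=(e_1-e_2)/\sqrt2$, so that $e_i=(\psi+\phi_i)/\sqrt2$. For $i=1,2$, Alice uses
\[
A_i=|h_i\rangle\langle f_i|+|f_i\rangle\langle h_i|,\qquad h_i=\cos x\,\psi-\sin x\,\phi_i .
\]
The eigenvalues of $A_i$ are $0$ and $\pm1$, so the associated operators are $C_i=\id-\kappa A_i^2$ and $D_i=A_i/\sqrt2$. Hence $C_i\psi=\mu_0\psi+\tau_0\phi_i$ and $D_i\psi=\cos x\,f_i/\sqrt2$. It follows that
\[
\B=4\sum_{i=1,2}\mathrm{Re}\langle C_i\psi|H_i|D_i\psi\rangle=4(\mu_0+\tau_0)\cos x .
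\]

\end{document}
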